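\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}

\begin{document}

\addtocounter{section}{-1}

\title[Noncommutative inverse matrices and their formulas]
{Noncommutative inverse matrices and the size of their formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

This paper determines the exponential growth rate of the shortest formula
for the inverse of a matrix with noncommuting entries.

Let $X$ be an $n\times n$ matrix of independent noncommuting variables over a
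field $K$. The entries of $X^{-1}$ are the inverses of the quasideterminants
of I.~Gelfand and V.~Retakh \cite{gr, ggrw}. Denote by $L_n$ the least number
of occurrences of variables in a formula for such an entry, where a formula may
use constants, additions, multiplications and inversions. Gaussian elimination
gives $L_n\le 4^{n-1}$. In automata theory the same recursion is called state
elimination, and it gives the standard bound, with base $4$, for the length of
an expression equivalent to an $n$-state automaton (see \cite{gh, sak}).

In the other direction, C.~Reutenauer \cite{reu} proved that an entry of
$X^{-1}$ requires $n$ nested inversions. P.~Hrube\v s and A.~Wigderson
\cite{hw} combined this with a balancing theorem for formulas and obtained
$L_n\ge 2^{\Omega(n)}$, although $X^{-1}$ has circuits of polynomial size.
So $L_n$ is exponential, but the base of the exponential remained
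undetermined. We know of no earlier upper bound with a base less than $4$.

We prove that over every infinite field the base is $3$. More precisely,
$$
3^{n-1}\ \le\ L_n\ \le\ 3^n\,(2n)^{3+\log n}
$$
whenever $|K|>2n$ (Theorem \ref{th:main}; $\log$ is to the base $2$). Thus
Gaussian elimination is exponentially far from optimal. If arbitrary polynomials
are admitted as inputs of a formula, the least size lies between $3^{n-1}$ and
$3^n+2n$. The lower bounds hold over all fields. Over a fixed finite field we
do not determine the base.

The same constant governs all noncommutative rational functions. Suppose that
$r$ requires exactly $h\ge1$ nested inversions, and that its number of variables
and the size of its smallest linear representation are at most $N$. We show
that over an infinite field the size $L(r)$ of the shortest formula for $r$
satisfies
$$
3^{h-1}\ \le\ L(r)\ \le\ (3+\varepsilon)^h\,2^{O_\varepsilon(\log^3N)}
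$$
for every $\varepsilon>0$ (Theorem \ref{th:general}). So counting nested
inversions, which is the lower bound method of \cite{hw}, gives nearly the right
answer for every function, up to a factor quasipolynomial in $N$. We also show
that the optimal base for converting weighted automata over an infinite field to
rational expressions is $3$.

For the upper bound we recover an entry of the inverse from $2n$ polynomial
values of a modified resolvent, by means of a continued fraction. The ingredients
have classical sources: Krylov sequences, as used by D.~Wiedemann \cite{wie},
and Thiele's interpolating continued fraction \cite{thi}. Continued fractions with
noncommuting coefficients were studied by P.~Wynn \cite{wyn}. Thiele's recursion
removes one interpolation node at a time with a two-term difference, which again
leads to $2^{2n}=4^n$. We remove two nodes at a time with a three-term
difference. The lower bound refines the balancing argument of \cite{bre, hw}.
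Its base $3$ appears for the same reason as in the bound $\log_3 s+O(1)$ for the
pathwidth of a tree with $s$ vertices \cite{sch, est}.

Here is the plan. Section \ref{sec:prelim} collects definitions and the three
results that we quote. In Section \ref{sec:basic} we construct short formulas
over an arbitrary skew field, and Section \ref{sec:examples} displays the first
of them. Section \ref{sec:main} contains the lower bound and the main theorem.
In Section \ref{sec:other} we treat general rational functions and weighted
automata.

\section{Formulas and inversion height}
\label{sec:prelim}

Throughout, $K$ is a commutative field and $D$ is a skew field whose center
contains $K$. For a finite set $\Sigma$ of variables, $\FF$ denotes the free
skew field, that is, the universal skew field of fractions of the free algebra
$K\langle\Sigma\rangle$ (see \cite{cohn}).

\subsection{Formulas}

\begin{definition}
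Let $Y\subset D$. A \emph{formula with inputs in $Y$} is a finite rooted tree in
which every leaf is either an \emph{input}, labeled by an element of $Y$, or a
\emph{constant}, labeled by an element of $K$. Every other node is a sum of two
children, an ordered product of two children, or the inverse of one child whose
value is nonzero. The \emph{value} of the formula is the value of its root, and
its \emph{size} is the number of input leaves.
\end{definition}

For $r\in\FF$ let $L(r)$ be the least size of a formula for $r$ with inputs in
$\Sigma$. Let $L^{\rm pol}(r)\le L(r)$ be the least size of a formula for $r$
with inputs in $K\langle\Sigma\rangle$. Counting all nodes would change $L(r)$,
for $r\notin K$, by at most a constant factor, since a chain of operations with
constants is a fractional linear map with coefficients in $K$.

If every input of a formula of size $s$ is itself the value of a formula of size
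at most $t$, then substitution gives a formula of size at most $st$. We use this
without comment.

\begin{lemma}
\label{le:product}
An entry of a product of $m$ matrices of size $n\times n$ has a formula of size
at most $(2n)^{\lceil\log m\rceil}$ in the entries of these matrices.
\end{lemma}

\begin{proof}
An entry of a product of two matrices has a formula of size $2n$. Split the
product into two halves and use induction.
\end{proof}

\subsection{Quasideterminants and elimination}

Let $A=\left(\begin{smallmatrix}A'&B\\ C&E\end{smallmatrix}\right)$ be a square
matrix over $D$ with $A'$ invertible. Then $A$ is invertible if and only if the
Schur complement $T=E-CA'^{-1}B$ is invertible, and in this case
\begin{equation}
\label{eq:schur}
A^{-1}=\begin{pmatrix}A'^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}-A'^{-1}B\\ I\end{pmatrix}T^{-1}
\begin{pmatrix}-CA'^{-1}&I\end{pmatrix}.
\end{equation}
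When $E$ is a single entry, $T$ is a quasideterminant of $A$.

Let $X=(x_{ij})$ be the \emph{generic} $n\times n$ matrix, whose entries are
distinct variables. The entries of $X^{-1}$ differ from one another by
permutations of the variables, and the quasideterminants of $X$ are their
inverses. So all these elements have the same value of $L$ and the same value
of $L^{\rm pol}$. We denote these values by $L_n$ and $L_n^{\rm pol}$.
One step of Gaussian elimination replaces $x_{ij}$ by
$x_{ij}-x_{i1}x_{11}^{-1}x_{1j}$, and $n-1$ such steps give $L_n\le4^{n-1}$.

\subsection{Inversion height}

Put $H_0=K\langle\Sigma\rangle$. Let $H_{h+1}$ be the subring of $\FF$ generated
by $H_h$ and the inverses of its nonzero elements. The \emph{inversion height}
of $r\in\FF$ is the least $h$ such that $r\in H_h$.

\begin{theorem}[{\cite[Theorem 2.1]{reu}}]
\label{th:reutenauer}
Over any field $K$, every entry of the inverse of the generic $n\times n$ matrix
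has inversion height $n$.
\end{theorem}

\subsection{Linear representations}

This subsection is needed only in Section \ref{sec:other}.

A \emph{pencil} of size $n$ is a matrix $P=P_0+\sum_{x\in\Sigma}P_xx$, where $P_0$
and the $P_x$ are $n\times n$ matrices over $K$. It is \emph{full} if it is
invertible over $\FF$. Pencils $P$ and $gPg'$ with $g,g'\in GL_n(K)$ are called
\emph{equivalent}. For a subspace $U\subset K^n$ put
$$
P(U)=P_0U+\sum_{x\in\Sigma}P_xU,\qquad \delta_P(U)=\dim P(U)-\dim U .
$$

\begin{theorem}[{\cite[Corollary 6.3.6]{cohn}}]
\label{th:full}
A pencil $P$ is full if and only if $\delta_P(U)\ge0$ for all subspaces $U$.
\end{theorem}

A \emph{linear representation} of $r\in\FF$ is an equality $r=uP^{-1}v$, where $P$
is a full pencil, and $u$ and $v$ are a row and a column over $K$. The
\emph{rank} of $r$ is the least possible size of $P$. A representation of this
size is called \emph{minimal}.

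\begin{theorem}[{\cite[Theorem 1.4]{cr}}]
\label{th:minimal}
The pencil of any linear representation of $r\ne0$ is equivalent to a block
triangular pencil with square diagonal blocks, one of which is the pencil of a
minimal representation of $r$.
\end{theorem}

\section{Basic formulas over a skew field}
\label{sec:basic}

Let $D[z]$ be the polynomial ring in a central variable $z$. For $c\in K$,
evaluation at $c$ is a ring homomorphism $D[z]\to D$. A polynomial that vanishes
on a finite set $S\subset K$ is divisible by $\prod_{c\in S}(z-c)$.

\begin{definition}
Let $k\ge0$ and let $S$ be a set of $2k$ nonzero elements of $K$. A family
$(y_c)_{c\in S\cup\{0\}}$ of elements of $D$ is \emph{rational of order $k$} if
there exist $p,q\in D[z]$ with $\deg p<k$, $\deg q\le k$, $q(0)\ne0$ and
$$
y_c\,q(c)=p(c)\qquad\text{for all } c\in S\cup\{0\}.
$$
\end{definition}

\begin{proposition}
\label{pr:interpolation}
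If a family is rational of order $k$, then $y_0$ has a formula of size at most
$3^k-1$ in the inputs $y_c$, $c\in S$.
\end{proposition}

\begin{proof}
We use induction on $k$. If $y_0=0$, take the constant $0$. This covers the case
$k=0$, where $p=0$.

Let $y_0\ne0$, so that $p(0)\ne0$. Put $Z=\{c\in S: y_c=0\}$. The polynomial $p$
vanishes on $Z$, and hence
$$
p=\pi\tilde p,\qquad \pi=\prod_{c\in Z}(z-c),\qquad
0\le\deg\tilde p\le l,
$$
where $l=k-1-|Z|$. For $c\in(S\setminus Z)\cup\{0\}$ put $f_c=\pi(c)y_c^{-1}$. Then
\begin{equation}
\label{eq:inverted}
f_c\,\tilde p(c)=q(c).
\end{equation}

Put $j=k-l\ge1$. The set $S\setminus Z$ has $k+l+1$ elements. Split it into a set
$J$ of $j+1$ elements and a set $S'$ of $2l$ elements. Let $\lambda\in D[z]$ be the
Lagrange polynomial of degree at most $j$ with $\lambda(c)=f_c$ for $c\in J$. Every
value of $\lambda$ on $K$ is a $K$-linear combination of the $j+1$ elements
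$y_c^{-1}$, $c\in J$.

The polynomial $q-\lambda\tilde p$ has degree at most $k$, and it vanishes on $J$ by
\eqref{eq:inverted}. Therefore
$$
q-\lambda\tilde p=\rho\tilde q,\qquad \rho=\prod_{c\in J}(z-c),\qquad
\deg\tilde q<l .
$$
Define
\begin{equation}
\label{eq:step}
y'_c=\rho(c)^{-1}\bigl(f_c-\lambda(c)\bigr),\qquad c\in S'\cup\{0\}.
\end{equation}
By \eqref{eq:inverted} we have $y'_c\,\tilde p(c)=\tilde q(c)$. Since
$\tilde p(0)\ne0$, the family $(y'_c)$ is rational of order $l<k$. So $y'_0$ has a
formula of size at most $3^l-1$ in the $y'_c$, $c\in S'$. By \eqref{eq:step}, each
of these inputs has a formula of size at most $j+2$ in the $y_c$, $c\in S$.

Finally, \eqref{eq:step} for $c=0$ gives
$$
y_0=\pi(0)\bigl(\lambda(0)+\rho(0)\,y'_0\bigr)^{-1},
$$
where the inverted element is $f_0\ne0$. The resulting formula has size at most
$$
(j+1)+(j+2)(3^l-1)=(j+2)3^l-1\le 3^k-1,
$$
because $j+2\le3^j$ for $j\ge1$.
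\end{proof}

We now attach a rational family to an invertible matrix. Suppose that $|K|>2n$, and
fix a set $S$ of $2n$ nonzero elements of $K$. Define polynomials over $K$ by
\begin{equation}
\label{eq:omega}
\omega(z)=\prod_{c\in S}\Bigl(1-\frac zc\Bigr),\qquad
\omega_c(z)=\frac{\omega(z)}{c-z}\quad(c\in S),\qquad
\theta(z)=\frac{1-\omega(z)}{z}.
\end{equation}
The $\omega_c$ form a basis of the polynomials of degree less than $2n$. Hence
$\theta=\sum_{c\in S}\kappa_c\omega_c$ with $\kappa_c\in K$.

Let $A\in GL_n(D)$, and let $u$ be a row and $v$ a column of length $n$ over $D$.
Put
\begin{equation}
\label{eq:family}
y_c=u\,\omega_c(A)\,v\quad(c\in S),\qquad y_0=-u\,\omega(A)A^{-1}v .
\end{equation}
These are the values of $u\,\omega(A)(z-A)^{-1}v$ at $z\in S\cup\{0\}$. The factor
$\omega(A)$ makes the values on $S$ polynomial in $A$.

\begin{lemma}
\label{le:resolvent}
The family \eqref{eq:family} is rational of order $n$, and
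\begin{equation}
\label{eq:recover}
uA^{-1}v=\sum_{c\in S}\kappa_cy_c-y_0 .
\end{equation}
\end{lemma}

\begin{proof}
The $n+1$ columns $v,Av,\dots,A^nv$ are right linearly dependent over $D$. So
$\sum_{j=0}^nA^jv\,q_j=0$ for some $q_j\in D$, not all zero. Multiplying on the left
by a suitable power of $A^{-1}$ and renumbering, we may assume that $q_0\ne0$. Put
$$
q(z)=\sum_{j=0}^nq_jz^j,\qquad
w(z)=\sum_{j=1}^n\sum_{i=0}^{j-1}z^{j-1-i}A^iv\,q_j,\qquad
p(z)=u\,\omega(A)\,w(z).
$$
Then $\deg p<n$, and
$$
(z-A)\,w(z)=\sum_{j=0}^n(z^j-A^j)\,v\,q_j=v\,q(z).
$$
For $c\in S$ this gives
$y_cq(c)=u\,\omega_c(A)(c-A)w(c)=p(c)$. For $c=0$ it gives
$y_0q(0)=-u\,\omega(A)A^{-1}(-A)w(0)=p(0)$. This proves the first assertion.

The identity $1=z\theta(z)+\omega(z)$ implies that
$A^{-1}=\theta(A)+\omega(A)A^{-1}$, and \eqref{eq:recover} follows.
\end{proof}

\begin{theorem}
\label{th:upper}
Let $|K|>2n$ and $A\in GL_n(D)$.

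\smallskip
\noindent {\rm (a)} The element $uA^{-1}v$ has a formula of size less than $3^n+2n$
in the $2n$ inputs $u\,\omega_c(A)\,v$, $c\in S$.

\smallskip
\noindent {\rm (b)} Every entry of $A^{-1}$ has a formula of size at most
$3^n(2n)^{3+\log n}$ in the entries of $A$.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{le:resolvent} and Proposition
\ref{pr:interpolation}.

For (b), let $u$ and $v$ be coordinate vectors. Up to a constant factor,
$\omega_c(A)$ is the product of the $2n-1$ matrices $A-c'$ with
$c'\in S\setminus\{c\}$. By Lemma \ref{le:product}, each of its entries has a formula
of size at most $(2n)^{2+\log n}$ in the entries of $A$. It remains to note that
$3^n+2n\le 2n\cdot3^n$.
\end{proof}

\section{Examples}
\label{sec:examples}

In this section the characteristic of $K$ is not $2$ or $3$.

\subsection{Order one}

Let $S=\{a,b\}$ and $y_0\ne0$. Then $p$ is a nonzero constant, so $y_c^{-1}$ is an
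affine function of $c$, and
$$
y_0=(b-a)\bigl(b\,y_a^{-1}-a\,y_b^{-1}\bigr)^{-1}.
$$
Take $S=\{1,-1\}$, $A=(x)$ and $u=v=1$. Then $y_{\pm1}=x\pm1$ and $\theta(z)=z$, and
\eqref{eq:recover} becomes
$$
x^{-1}=x-2\bigl((x+1)^{-1}+(x-1)^{-1}\bigr)^{-1}.
$$

\subsection{Order two}

Let $S=\{1,-1,2,-2\}$ and $J=\{1,-1\}$. Suppose that the $y_c$, $c\in S\cup\{0\}$,
and $y'_0$ are nonzero. Then \eqref{eq:step} reads $y'_{\pm2}=g_\pm/6$, where
$$
g_+=2y_2^{-1}-3y_1^{-1}+y_{-1}^{-1},\qquad
g_-=2y_{-2}^{-1}-3y_{-1}^{-1}+y_1^{-1}.
$$
We obtain the formula
$$
y_0=\Bigl(\tfrac12\bigl(y_1^{-1}+y_{-1}^{-1}\bigr)
-\tfrac13\bigl(g_+^{-1}+g_-^{-1}\bigr)^{-1}\Bigr)^{-1}
$$
of size $2+3+3=3^2-1$. For an invertible $2\times2$ matrix $A$ and the family
\eqref{eq:family}, we then have $uA^{-1}v=\frac14u(5A-A^3)v-y_0$.

\begin{remark}
For small $n$ the cost of the polynomial inputs outweighs the gain. For $n=200$ the
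construction gives size at most $(3^{200}+400)\cdot400^9<2^{395}$, while Gaussian
elimination gives $2^{398}$.
\end{remark}

\section{The size of formulas for the inverse matrix}
\label{sec:main}

\subsection{Inversion height of a short formula}

The next theorem holds over any field $K$.

\begin{theorem}
\label{th:height}
If $L^{\rm pol}(r)<3^h$, then $r\in H_h$. Consequently, an element $r$ of inversion
height $h\ge1$ satisfies $L(r)\ge L^{\rm pol}(r)\ge3^{h-1}$.
\end{theorem}

\begin{proof}
All formulas in this proof have polynomial inputs. We use induction on $h$. If $h=0$,
the formula has no inputs and $r\in K$.

Let $h\ge1$, $m=3^{h-1}$ and $R=H_{h-1}$. Call an element \emph{small} if it has a
formula of size less than $m$. By induction, small elements lie in $R$. The inverse
of a nonzero small element is small, so every such element is a unit of $R$.

We may assume that $r$ is not small. Fix a formula for $r$ of size less than $3m$.
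A maximal subformula with value $0$ is a summand and can be removed, so we may assume
that all nodes have nonzero values. Call a node \emph{heavy} if its subformula has size
at least $m$. Distinct minimal heavy nodes have disjoint subformulas. Hence there are
either one or two minimal heavy nodes.

A minimal heavy node is a leaf, or a sum or product of two small elements. So its value
lies in $R$. If a node has exactly one heavy child, with value $t$, then its own value
is obtained by one of the \emph{elementary maps}
\begin{equation}
\label{eq:elementary}
t\mapsto t+e,\qquad t\mapsto et,\qquad t\mapsto te,\qquad t\mapsto t^{-1}.
\end{equation}
Here $e$ is the value of the other child, so it is nonzero and small. We call the
subformula at that child a \emph{side formula}.

Say that $t\in\FF$ is a \emph{fraction} if $t=ab^{-1}=c^{-1}d$ for some
$a,b,c,d\in R$ with $b,c\ne0$. Elements of $R$ are fractions, and fractions lie in
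$H_h$. The maps \eqref{eq:elementary} take nonzero fractions to fractions, because
$e^{\pm1}\in R$ and
\begin{align*}
t+e&=(a+eb)b^{-1}=c^{-1}(d+ce),& t^{-1}&=ba^{-1}=d^{-1}c,\\
et&=(ea)b^{-1}=(ce^{-1})^{-1}d,& te&=a(e^{-1}b)^{-1}=c^{-1}(de).
\end{align*}

\smallskip
Case I. There is one minimal heavy node. Then the heavy nodes form a path from it to
the root. So $r$ is a fraction, and $r\in H_h$.

\smallskip
Case II. There are two minimal heavy nodes. Let $\nu$ be their nearest common
ancestor. Its value is $p=p_1+p_2$ or $p=p_1p_2$, where $p_1$ and $p_2$ are fractions.
In particular, $p\in H_h$. We claim that
\begin{equation}
\label{eq:shift}
(p-q)^{-1}\in H_h\qquad\text{for every } q\in R \text{ with } q\ne p .
\end{equation}
Indeed, write $p_1=c_1^{-1}d_1$ and $p_2=a_2b_2^{-1}$ with $a_2,b_2,c_1,d_1\in R$. Then
$$
f=c_1(p-q)b_2=
\begin{cases}
d_1b_2+c_1a_2-c_1qb_2&\text{if } p=p_1+p_2,\\
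d_1a_2-c_1qb_2&\text{if } p=p_1p_2
\end{cases}
$$
is a nonzero element of $R$, and $(p-q)^{-1}=b_2f^{-1}c_1$.

Along the path from $\nu$ to the root, $r$ is obtained from $p$ by a composition $\mu$
of elementary maps. The subformula at $\nu$ has size at least $2m$. Therefore the side
formulas along this path have \emph{total} size less than $m$.

Identify $\FF\cup\{\infty\}$ with the set of one-dimensional right subspaces of
$\FF^2$, so that $t$ corresponds to the column $(t,1)^T$ and $\infty$ to $(1,0)^T$.
The maps \eqref{eq:elementary} are induced by the matrices
$$
\begin{pmatrix}1&e\\0&1\end{pmatrix},\quad
\begin{pmatrix}e&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&e^{-1}\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
in $GL_2(R)$. So $\mu$ is induced by a matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(R)$, and
$r=(ap+b)(cp+d)^{-1}$. If $c=0$, then $r\in H_h$.

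If $c\ne0$, put $q=-c^{-1}d=\mu^{-1}(\infty)$. We compute $q$ by starting at $\infty$
and undoing the elementary maps one at a time. Each step is one of the maps
$t\mapsto t-e$, $e^{-1}t$, $te^{-1}$, $t^{-1}$. The first three fix $\infty$, and the
last exchanges $\infty$ and $0$. Hence after each step the current point is either
$\infty$ or the value of a formula whose size is at most the total size of the side
formulas used so far. It follows that $q$ is small, so $q\in R$. By \eqref{eq:shift},
$$
r=(ap+b)(p-q)^{-1}c^{-1}\in H_h .
$$
This completes Case II and the induction.
\end{proof}

\subsection{The growth rate}

We can now state the main result.

\begin{theorem}
\label{th:main}
Over every field $K$ we have $L_n\ge L^{\rm pol}_n\ge3^{n-1}$. If $|K|>2n$, then
$$
L^{\rm pol}_n<3^n+2n,\qquad L_n\le3^n(2n)^{3+\log n}.
$$
In particular, $\lim_{n\to\infty}L_n^{1/n}=3$ over every infinite field.
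\end{theorem}

\begin{proof}
The lower bound follows from Theorems \ref{th:reutenauer} and \ref{th:height}. The
upper bounds are Theorem \ref{th:upper} for $D=\FF$, $A=X$ and coordinate vectors
$u,v$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} shows that the base $3$ in Theorem \ref{th:height} cannot be
increased. We do not know how much of the factor $(2n)^{3+\log n}$ is necessary.
\end{remark}

\section{Other rational functions and weighted automata}
\label{sec:other}

In this section the field $K$ is infinite. Our first goal is the following statement.

\begin{theorem}
\label{th:general}
There is an absolute constant $C$ with the following property. Let $r\in\FF$ have
inversion height $h\ge1$. Let $N\ge2$ be at least the rank of $r$ and at least
$|\Sigma|$. Then
$$
3^{h-1}\le L(r)\le3^h\cdot2^{\,C(\sqrt h\,\log^{3/2}N+\log^3N)} .
$$
In particular, $L(r)\le(3+\varepsilon)^h\,2^{O_\varepsilon(\log^3N)}$ for every
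$\varepsilon>0$.
\end{theorem}

We first put a minimal representation of $r$ into a nested form of depth at most
$h+1$. We then invert it, applying Theorem \ref{th:upper} to many levels at once.

\subsection{Nested matrices}

The two notions below are linear analogues of the vertex separation number and of the
cycle rank of a directed graph (see \cite{gru}). Their use is in the spirit of
Reutenauer's treatment of inversion height by linear representations \cite{reu}.

\begin{definition}
The \emph{width} $w(P)$ of a full pencil $P$ of size $n$ is the minimum of
$\max_j\delta_P(U_j)$ over all complete flags
$0=U_0\subset U_1\subset\dots\subset U_n=K^n$.
\end{definition}

Equivalent pencils have the same width.

\begin{lemma}
\label{le:triangular}
Let $P=\left(\begin{smallmatrix}P'&*\\0&P''\end{smallmatrix}\right)$ be a full pencil
with square diagonal blocks. Then $P'$ and $P''$ are full, and
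$w(P)=\max(w(P'),w(P''))$.
\end{lemma}

\begin{proof}
The diagonal blocks of an invertible block triangular matrix over a skew field are
invertible. Let $V\subset K^n$ be the coordinate subspace of the first block, so that
$P(V)=V$. For $U\subset K^n$ put $U'=U\cap V$, and let $U''$ be the image of $U$ in
$K^n/V$. Then $P(U)\cap V\supset P'(U')$, and the image of $P(U)$ in $K^n/V$ is
$P''(U'')$. Hence
$$
\delta_P(U)\ge\delta_{P'}(U')+\delta_{P''}(U''),
$$
and both summands are nonnegative. A complete flag in $K^n$ induces complete flags, with
repetitions, in $V$ and in $K^n/V$. So $w(P)\ge\max(w(P'),w(P''))$.

Conversely, $\delta_P(U)=\delta_{P'}(U)$ if $U\subset V$, and
$\delta_P(U)=\delta_{P''}(U'')$ if $U\supset V$. Concatenating optimal flags for $P'$ and
$P''$ gives the reverse inequality.
\end{proof}

\begin{lemma}
\label{le:width}
Every nonzero $r\in H_h$ has a minimal representation whose pencil has width at most $h$.
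\end{lemma}

\begin{proof}
Let $W_h$ be the set of elements that have some linear representation of width at most
$h$. The pencils $(1)$ and $\left(\begin{smallmatrix}1&-x\\0&1\end{smallmatrix}\right)$
show that $W_0$ contains $K$ and $\Sigma$. If $r=uP^{-1}v$ and $r'=u'P'^{-1}v'$, then
$r+r'$ and $rr'$ have representations with the pencils
$$
\begin{pmatrix}P&0\\0&P'\end{pmatrix},\qquad
\begin{pmatrix}P&-vu'\\0&P'\end{pmatrix}.
$$
So $W_h$ is a ring by Lemma \ref{le:triangular}.

If $r\ne0$, then by \eqref{eq:schur} the pencil
$\left(\begin{smallmatrix}P&v\\u&0\end{smallmatrix}\right)$ is full, and $-r^{-1}$ is an
entry of its inverse. Its width is at most $w(P)+1$: extend an optimal flag for $P$ by the
whole space, and note that the extra row raises $\delta$ by at most $1$. By induction,
$H_h\subset W_h$ for all $h$. Now apply Theorem \ref{th:minimal} and Lemma
\ref{le:triangular}.
\end{proof}

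\begin{definition}
Let $d\ge1$. An invertible matrix over $D$ is \emph{nested of depth at most $d$} if
deleting its first row and its last column leaves either the empty matrix, or a block upper
triangular matrix whose diagonal blocks are nested of depth at most $d-1$. No matrix is
nested of depth at most $d$ when $d\le0$.
\end{definition}

\begin{lemma}
\label{le:nested}
A full pencil $P$ of width at most $w$ is equivalent to a block upper triangular pencil
whose diagonal blocks are nested of depth at most $w+1$.
\end{lemma}

\begin{proof}
We use induction on the size $n$ of $P$. The case $n=1$ is clear. Let $n\ge2$. If
$\delta_P(U)=0$ for some $U\ne0,K^n$, then $P$ is equivalent to a block upper triangular
pencil with two smaller square blocks. In this case apply Lemma \ref{le:triangular} and the
inductive hypothesis.

Otherwise $\delta_P(U)\ge1$ for all $U\ne0,K^n$, and in particular $w\ge1$. Take a flag
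$(U_j)$ with $\delta_P(U_j)\le w$ for all $j$, and a nonzero vector $f\in P(U_1)$. Passing
to an equivalent pencil, we may assume that $(U_j)$ is the standard flag and that $f$ is the
first basis vector. Let $P'$ be obtained by deleting the first row and the last column. It
is the pencil induced by $P$ from $U_{n-1}$ to $K^n/Kf$.

For $0\ne U\subset U_{n-1}$ we have $\delta_{P'}(U)\ge\delta_P(U)-1\ge0$. So $P'$ is full by
Theorem \ref{th:full}. For $1\le j<n$ we have $f\in P(U_j)$, and hence
$\delta_{P'}(U_j)=\delta_P(U_j)-1\le w-1$. By induction, row and column operations over $K$
make $P'$ block upper triangular with nested blocks of depth at most $w$. The same
operations, applied to the last $n-1$ rows and the first $n-1$ columns of $P$, make $P$
nested of depth at most $w+1$.
\end{proof}

\subsection{Formulas for general rational functions}

Fix integers $N\ge2$ and $b\ge1$, and put $G=(2N)^{3+\log N}$.

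\begin{lemma}
\label{le:two steps}
Let $A$ be an invertible matrix over $D$ of size at most $N$.

\smallskip
\noindent {\rm (a)} If $A$ is block upper triangular with square diagonal blocks, then every
entry of $A^{-1}$ has a formula of size at most $G$ in the entries of $A$ and of the inverses
of the diagonal blocks.

\smallskip
\noindent {\rm (b)} Let $A'$ be an invertible (possibly empty) submatrix obtained by deleting
$t$ rows and $t$ columns, where $1\le t\le b$. Then every entry of $A^{-1}$ has a formula of
size at most $3^bG^2$ in the entries of $A$ and of $A'^{-1}$.
\end{lemma}

\begin{proof}
(a) Let $\Delta$ be the block diagonal part of $A$. Then
$$
A^{-1}=\sum_{i=0}^{N-1}\bigl(\Delta^{-1}(\Delta-A)\bigr)^i\Delta^{-1}.
$$
This is a sum of $N$ products of at most $2N-1$ matrices each, and Lemma \ref{le:product}
applies.

(b) Permute rows and columns so that \eqref{eq:schur} applies. The entries of the
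$t\times t$ Schur complement $T$ have formulas of size at most $1+3N^2\le4N^2$. By Theorem
\ref{th:upper}(b), the entries of $T^{-1}$ have formulas of size at most $4N^2\cdot3^bG$. So
\eqref{eq:schur} gives formulas of size at most
$$
1+N^2(4N+4N^2\cdot3^bG)\le9N^4\cdot3^bG\le3^bG^2 . \qedhere
$$
\end{proof}

The next proof follows the heavy path decomposition of a tree \cite{st}.

\begin{proposition}
\label{pr:nested cost}
Let $A$ be a nested matrix of size $n\le N$ and depth at most $d$. Then every entry of
$A^{-1}$ has a formula in the entries of $A$ of size at most
$$
(3^bG^3)^{\lfloor\log n\rfloor+\lceil d/b\rceil}.
$$
\end{proposition}

\begin{proof}
We use induction on $n$. Put $A_0=A$. Given $A_i$ with $i<b$, delete its first row and its last
column. If nothing remains of $A_i$, stop. Otherwise let $A_{i+1}$ be a largest diagonal block
of what remains of $A_i$. All the other diagonal blocks have size at most $n/2$.

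This process deletes $t$ rows and $t$ columns of $A$, where $1\le t\le b$. The remaining
submatrix $A'$ is block upper triangular, or empty. Each of its diagonal blocks is a nested
matrix of one of two kinds. Either it has size at most $n/2$ and depth at most $d$, or it is
$A_b$, which has size less than $n$ and depth at most $d-b$.

Put $E=\lfloor\log n\rfloor+\lceil d/b\rceil\ge1$. For blocks of both kinds, the inductive
hypothesis gives formulas of size at most $(3^bG^3)^{E-1}$ for the entries of their inverses.
Applying Lemma \ref{le:two steps}(a) to $A'$ and then Lemma \ref{le:two steps}(b) to $A$
multiplies this bound by at most $3^bG^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The lower bound is Theorem \ref{th:height}. Put $d=h+1$. By Lemmas \ref{le:width} and
\ref{le:nested}, we have $r=uP^{-1}v$, where $P$ is a block upper triangular pencil of size at
most $N$ whose diagonal blocks are nested of depth at most $d$. The element $r$ is a linear
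combination of at most $N^2$ entries of $P^{-1}$, and every entry of $P$ has a formula of size at
most $N$. Lemma \ref{le:two steps}(a) and Proposition \ref{pr:nested cost} give
$$
L(r)\le N^3G\,(3^bG^3)^{d/b+\log N+1}.
$$
Since $\log G=O(\log^2N)$, it follows that
$$
\log_3L(r)\le d+O\Bigl(b\log N+\frac db\log^2N+\log^3N\Bigr).
$$
The choice $b=\lceil\sqrt{d\log N}\,\rceil$ gives the stated bound. The last assertion follows
from the inequality $2\sqrt h\,\log^{3/2}N\le\eta h+\eta^{-1}\log^3N$, valid for all $\eta>0$.
\end{proof}

\begin{corollary}
Let $(r_N)$ be a sequence of rational functions, where $r_N$ has rank at most $N$, at most $N$
variables, and inversion height $h_N$.

\smallskip
\noindent {\rm (a)} $L(r_N)\le2^{(\log N)^{O(1)}}$ if and only if $h_N\le(\log N)^{O(1)}$.

\smallskip
\noindent {\rm (b)} If $h_N/\log^3N\to\infty$, then $L(r_N)=3^{(1+o(1))h_N}$.
\end{corollary}

\subsection{Weighted automata}

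A \emph{weighted automaton} with $n$ states over the alphabet $\Sigma$ is a triple
$(\alpha,M,\beta)$. Here $\alpha$ is a row and $\beta$ a column over $K$, and $M$ is an
$n\times n$ matrix of homogeneous linear forms in $\Sigma$. Its \emph{behavior} is the power
series $\alpha(I-M)^{-1}\beta$. A \emph{rational expression} is built from letters and constants
by sums, products and stars $f^*=(1-f)^{-1}$, where $f$ has constant term $0$. Its size is the
number of occurrences of letters.

The series given by rational expressions form a local ring $\OO$, which we regard as a subring of
$\FF$ (see \cite{fli}). If $f\in\OO$ has constant term $\gamma\ne0$, then
$f^{-1}=\gamma^{-1}(1-\gamma^{-1}f)^*$. So a formula that inverts only series with nonzero
constant term can be written as a rational expression of the same size.

\begin{theorem}
\label{th:automata}
Over an infinite field, the behavior of a weighted automaton with $n\ge2$ states has a rational
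expression of size at most $|\Sigma|\cdot3^{n+O(\log^2n)}$. There is an automaton with $n$ states
and $n^2$ letters for which every rational expression has size at least $3^{n-1}$.
\end{theorem}

\begin{proof}
For the lower bound take $M=X$ and coordinate vectors $\alpha,\beta$. The substitution
$X\mapsto I-X$ extends to an automorphism of $\FF$ that preserves $L$, so Theorem \ref{th:main}
applies.

For the upper bound we arrange that the construction of Section \ref{sec:basic} inverts only
series with nonzero constant term. Put $k=n+1$. Fix a set $S=\{a_1,b_1,\dots,a_k,b_k\}$ of $2k$
nonzero elements of $K$, define $\omega$ by \eqref{eq:omega}, and put $\rho_j=(z-a_j)(z-b_j)$.

First we choose the constant terms. Define $p_j,q_j\in K[z]$ by $p_k=0$, $q_k=1$ and
$$
p_{j-1}=q_j,\qquad q_{j-1}=\lambda_jq_j+\rho_jp_j\qquad(j=k,\dots,1).
$$
Here $\lambda_j$ is a polynomial of degree at most $1$, chosen so that $q_{j-1}$ has degree
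$k-j+1$ and has no zeros in $S\cup\{0\}$. Such a choice exists, since these conditions exclude
finitely many lines from the plane of all $\lambda_j$. The functions $\sigma_j=p_j/q_j$ are
defined on $S\cup\{0\}$, they do not vanish there if $j<k$, and
\begin{equation}
\label{eq:sigma}
\sigma_{j-1}^{-1}=\lambda_j+\rho_j\sigma_j .
\end{equation}
Since $\deg p_0<\deg q_0=k$, we can write $\sigma_0(z)=u'(z-B)^{-1}v$. Here $B$ is the companion
matrix of $q_0$, and $u'$ and $v$ are a nonzero row and a nonzero column over $K$. The matrices
$B$ and $\omega(B)$ are invertible. Put $u=u'\omega(B)^{-1}$. The family \eqref{eq:family} for
$(u,B,v)$ is then $(\sigma_0(c))_{c\in S\cup\{0\}}$.

Next we adapt the automaton. We may assume that $\alpha\ne0$. Add an isolated state with final
weight $1$ and initial weight $uB^{-1}v-\alpha\beta$. This changes the behavior by a constant. The
new automaton $(\alpha,M,\beta)$ has $k$ states and satisfies $\alpha\ne0$, $\beta\ne0$ and
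$\alpha\beta=uB^{-1}v$. Two pairs, each consisting of a nonzero row and a nonzero column, are
related by a change of basis if they have the same product. So after conjugating $M$ by a matrix
in $GL_k(K)$, we may assume that $\alpha=uB^{-1}$ and $\beta=v$. The behavior is then $uA^{-1}v$,
where $A=(I-M)B$.

The matrix $A$ has constant term $B$. Hence the family \eqref{eq:family} for $(u,A,v)$ lies in $\OO$
and has constant terms $\sigma_0(c)$. Run the recursion of Proposition \ref{pr:interpolation}, with
$J=\{a_j,b_j\}$ at the $j$-th step. By \eqref{eq:sigma}, $\lambda_j$ interpolates
$\sigma_{j-1}^{-1}$ on $J$. Comparing \eqref{eq:step} with \eqref{eq:sigma}, we see by induction that
the set $Z$ is empty at every step, and that the family $y^{(j)}$ obtained after $j$ steps lies in
$\OO$ and has constant terms $\sigma_j(c)$. The resulting formula inverts only elements $y^{(j)}_c$ with
$c\in S$ and elements $(y^{(j)}_0)^{-1}$, in both cases with $j<k$. All of them have nonzero constant
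terms.

Thus \eqref{eq:recover} gives a rational expression with fewer than $3^k+2k$ inputs of the form
$u\,\omega_c(A)\,v$. By Lemma \ref{le:product}, each input has a formula without inversions of size at
most $|\Sigma|\,k^2(2k)^{2+\log k}$. This proves the upper bound.
\end{proof}

\begin{remark}
The expressions in Theorem \ref{th:automata} depend on cancellation. The theorem therefore gives no upper
bound for ordinary regular expressions.
\end{remark}

\end{document}
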